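\documentclass[a4paper,amsfonts,amssymb,amsmath,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\intw}{\int_0^\infty\frac{d\omega}{2\pi}\,}

\begin{document}

\title{Exact decoherence rate of a magnetodielectric body in thermal radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper derives the rate at which thermal radiation destroys a spatial superposition of a linear magnetodielectric body, for any size of the body and of the superposition. Such bodies, in particular diamagnetically levitated spheres, are the test masses of many proposed matter-wave interferometers. The available rates are either of second order in the superposition size or of first order in the photon occupation. We remove both restrictions, and we allow for absorption and for an internal temperature that differs from the ambient one. The rate is given by an explicit determinant built from the classical scattering matrix, with a bound on the error at finite time. For a large perfectly conducting sphere it has a Lorentzian dependence on the separation, and its plateau is $\zeta(4)/\zeta(3)$ times that of collision theory. For a diamagnetic nanosphere at small separation, the magnetic contribution is linear in the susceptibility when the latter is small. It is $1.2\times10^{-5}$ of the electric contribution for diamond and $3/4$ of it for a superconductor.
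\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Diamagnetic levitation holds a neutral particle in a static magnetic field, with no trapping laser to heat it~\cite{SimonGeim}. It has been demonstrated for nanodiamonds~\cite{Hsu} and superconducting microspheres~\cite{Hofer}. Both are candidates for matter-wave interferometry~\cite{Pedernales,Pino}, with applications that include tests of the quantum nature of gravity~\cite{Bose,Marletto}. In every such experiment the particle scatters and absorbs the thermal radiation of its enclosure, and it emits radiation of its own. These processes record its position, and the resulting decoherence has been computed in two ways.

The first way is through momentum diffusion, which gives $\gamma=\Lambda(\Delta x)^2$ when the superposition size $\Delta x$ is small compared with the thermal wavelength. Sinha and Milonni~\cite{Sinha} obtained $\Lambda$ for an electric dipole, including the factor $n(n+1)$ due to photon bunching, where $n$ is the occupation number. Zhang, Schut and Mazumdar~\cite{Zhang} treated the magnetic dipole of a diamagnetic nanosphere and found its contribution negligible. Alam and Mazumdar~\cite{Alam} added absorption and the force due to the time-dependent electric field. A large reflecting sphere was studied in the same regime in Ref.~\cite{Dalvit}.

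The second way is to add up the effects of independent photons~\cite{JoosZeh,Gallis,HornbergerSipe,RomeroIsart}. This works at any $\Delta x$, but only to first order in $n$. The most general results of this kind are the emission master equation of Sch\"afer, Stickler and Hornberger for dielectrics of any size and shape~\cite{Schaefer}, and elastic scattering rates beyond the dipole approximation, see for example Ref.~\cite{Naeij}. To our knowledge, no rate has been given that contains both approaches.

The aim of this paper is to derive that rate. We make no expansion in the size of the body, its coupling to the field, the separation or the occupation numbers. The result is Eq.~\eqref{eq:rate}, with the determinant given explicitly in Eq.~\eqref{eq:block}. From it we obtain sharp bounds on the error of collision theory, and closed expressions for a magnetic dipole at any separation, for an arbitrary body at small and large separation, and for a large conducting sphere. We also find that the magnetic contribution for a nanosphere is many orders of magnitude larger than estimated in Ref.~\cite{Zhang}.

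Our tools come from other fields. Determinants of scattering matrices are standard in the counting statistics of electrons~\cite{Levitov,Klich} and of thermal photons~\cite{Beenakker}. The relative scattering matrix of two positions also governs the overlap of electron clouds around a displaced particle in a metal~\cite{Yamada}. The long-time limit is of Szeg\H{o}--Kac type~\cite{Kac,Laptev}; we prove the version that we need.

We assume throughout that the body is rigid, neutral, linear and passive, that it is in free space, and that each branch of the superposition is at rest. As in collision theory, decoherence is defined by the overlap of the outgoing states of the environment. Motion of the branches, nearby surfaces and noise associated with the static trapping field are not treated. We first recap the scattering description (Sec.~\ref{sec:recap}), then compute the loss of coherence (Sec.~\ref{sec:calc}), and finally evaluate the rate and compare it with earlier results (Sec.~\ref{sec:rate}).

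\section{Recap of the scattering description}\label{sec:recap}

At frequency $\omega=ck$, a photon channel is labelled by a direction of propagation $\hat{\mathbf k}$ and a polarisation. An absorbing body also has loss channels, which are bosonic modes attached to the material. Macroscopic quantum electrodynamics gives a linear, unitary relation $\cS(\omega)$ between the incoming and outgoing annihilation operators of all these channels, for any finite magnetodielectric body~\cite{Ciattoni}. We need only its photon row,
\begin{equation}\label{eq:io}
\hat a_{\rm out}=S\,\hat a_{\rm in}+L\,\hat b_{\rm in}\,,\qquad SS^\dagger+LL^\dagger=1\,.
\end{equation}
Here $\hat b_{\rm in}$ refers to the loss channels, and $S$ is the classical scattering matrix, equal to $1$ when the body is absent. We write
\begin{equation}
\tau=1-S\,,\quad R=LL^\dagger=1-SS^\dagger\,,\quad W=(S,\,L)\,,\quad W_0=(1,\,0)\,,\quad w=W-W_0=(-\tau,\,L)\,.
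\end{equation}
For a sphere of radius $a$, the operators $\tau$ and $R$ are diagonal in the basis of electric and magnetic multipoles $(l,\mu,p)$, with $|\mu|\le l$ and $p=E,M$. In terms of the Mie coefficients $a_l,b_l$~\cite{Bohren}, their eigenvalues are
\begin{equation}\label{eq:mie}
\tau_l^E=2a_l\,,\qquad \tau_l^M=2b_l\,,\qquad r_l^p=1-|1-\tau_l^p|^2\,.
\end{equation}

The ambient radiation has temperature $T$ and the body has temperature $T_{\rm b}$. The occupation matrix of the incoming channels is $N=n\oplus m$, where
\begin{equation}
n=\frac{1}{e^{\hbar\omega/k_BT}-1}\,,\qquad m=\frac{1}{e^{\hbar\omega/k_BT_{\rm b}}-1}\,.
\end{equation}
We also use $\bar n=\max(n,m)$ and the thermal wavenumber $k_T=k_BT/\hbar c$.

The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$. Our one technical assumption is that $\|w\|_1$ is $O(\omega)$ at low frequency and is polynomially bounded otherwise.\footnote{This is the usual behaviour of a finite neutral body. Its response is dipolar at long wavelengths, where $\|w\|_1=O(\omega^{3/2})$, and at any frequency its coupling to high multipoles decreases faster than exponentially.} Then $\bar n\|w\|_1$ is bounded and integrable.

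\section{Loss of coherence due to fluctuations in the electromagnetic field}\label{sec:calc}

Let the two branches be separated by $\Delta\mathbf x$. A displacement multiplies the photon amplitudes by a phase, while the loss channels move with the body. The scattering matrix of the displaced branch is therefore
\begin{equation}
\cS'=\cD\cS\cD^\dagger\,,\qquad \cD=D\oplus1\,,\qquad D=e^{-ik\hat{\mathbf k}\cdot\Delta\mathbf x}\,.
\end{equation}
We define the unitary $\cU=\cS'^\dagger\cS$, together with $V=1-\cU$ and $E=1-D^\dagger$. Since $\cD^\dagger=1-W_0^\dagger EW_0$ and $W_0\cS=W$,
\begin{equation}\label{eq:V}
V=\cD\left(W^\dagger EW-W_0^\dagger EW_0\right)=\cD\left(w^\dagger EW+W_0^\dagger Ew\right).
\end{equation}
Thus $V$ depends only on the row in Eq.~\eqref{eq:io}, and $\|V\|_1\le4\|w\|_1$. Unitarity of $\cU$ gives
\begin{equation}\label{eq:unit}
V+V^\dagger=V^\dagger V\,,\qquad \|V\|\le2\,.
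\end{equation}

Suppose first that the incoming channels are in a coherent state with amplitude $z(\omega)$. The two branches turn it into coherent states with amplitudes $\cS z$ and $\cS'z$. The coherence of the body is multiplied by their overlap, which is $\exp(-\langle z,Vz\rangle)$.

Thermal noise is a Gaussian mixture of coherent states. To expose the body to it for a time $t$, we take
\begin{equation}
z(\omega)=N^{1/2}(\omega)\int_0^t\frac{ds}{\sqrt{2\pi}}\,e^{i\omega s}\,\eta(s)\,,
\end{equation}
where $\eta$ is complex white noise of unit strength, independent in each channel. For a long window the covariance of $z$ becomes $N\delta(\omega-\omega')$, as it must. Let
\begin{equation}
X(\omega)=N^{1/2}VN^{1/2}\,,\qquad \hat X(u)=\intw e^{-i\omega u}X(\omega)\,.
\end{equation}
In the time domain $X$ acts by convolution with $\hat X$. If $\Theta$ projects onto the window $[0,t]$, then $\langle z,Vz\rangle=\langle\eta,\Theta X\Theta\,\eta\rangle$. Equation~\eqref{eq:unit} gives $X+X^\dagger\ge0$, so the Gaussian average converges, and the coherence is multiplied by
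\begin{equation}\label{eq:C}
C(t)=\frac{1}{\det(1+\Theta X\Theta)}\,.
\end{equation}
In Appendix~\ref{app:time} we prove that, for every $t$,
\begin{equation}\label{eq:error}
\Big|\ln|C(t)|+\gamma t\Big|\le\frac12\int_{-\infty}^{\infty}du\,\min(|u|,t)\,\|\hat X(u)\|_2^2\,,
\end{equation}
where
\begin{equation}\label{eq:rate}
\gamma=\intw\ln|G(\omega)|\,,\qquad G=\det(1+NV)\,.
\end{equation}
The right-hand side of Eq.~\eqref{eq:error} is always $o(t)$, and it is bounded when $\int du\,|u|\,\|\hat X\|_2^2$ is finite. Hence $\gamma$ is the exact decoherence rate.

The loss channels can be eliminated from $G$. Let $P$ project onto the multipoles with $l\le l_{\max}$, and let $A=PDP$ be the matrix of translation coefficients between them. With $\tau$ and $R$ restricted to the same multipoles, we show in Appendix~\ref{app:block} that
\begin{equation}\label{eq:block}
G=\lim_{l_{\max}\to\infty}\det\begin{pmatrix}
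1+n(1-A)\tau^\dagger & \;-(1+n)(1-A^\dagger)-n(1-A)\\[3pt]
n\,\tau A\tau^\dagger+mR & 1+n\,\tau(1-A)
\end{pmatrix}.
\end{equation}
The convergence is uniform in $\Delta\mathbf x$. Equations~\eqref{eq:rate} and~\eqref{eq:block} are our main result. Their only material input is the classical scattering matrix. They use only the unitarity of $D$, so they also hold when the branches differ in orientation, with $D$ representing the rigid motion that connects them.

Let us now compare with collision theory. To first order in the occupations, $\ln|G|=\re\Tr NV$. Inserting Eq.~\eqref{eq:V} and using $\tau+\tau^\dagger=\tau^\dagger\tau+1-S^\dagger S$, we find
\begin{equation}\label{eq:coll}
\gamma_{\rm coll}=\re\intw\Big\{n\Tr\big(\tau^\dagger\tau-D\tau^\dagger D^\dagger\tau\big)+n\Tr(1-D)(1-S^\dagger S)+m\Tr(1-D^\dagger)R\Big\}.
\end{equation}
These are the known rates for scattering~\cite{Gallis,HornbergerSipe}, absorption~\cite{RomeroIsart} and emission~\cite{Schaefer}. At each frequency, the exact integrand obeys
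\begin{equation}\label{eq:bounds}
\frac{\ln(1+2\bar n)}{2\bar n}\,\re\Tr NV\;\le\;\ln|G|\;\le\;(1+\bar n)\,\re\Tr NV\,.
\end{equation}
For the upper bound, note that $|G|^2=\det(1+X+X^\dagger+X^\dagger X)$, so that $\ln|G|\le\re\Tr X+\frac12\Tr X^\dagger X$. By Eq.~\eqref{eq:unit}, $\Tr X^\dagger X\le\bar n\Tr NV^\dagger V=2\bar n\re\Tr NV$. For the lower bound, write $X=H+iH'$ with $H,H'$ Hermitian, so that $0\le H\le2\bar n$. Then
\begin{equation}
|G|=\det(1+H)\,\Big|\det\!\big[1+i(1+H)^{-1/2}H'(1+H)^{-1/2}\big]\Big|\ge\det(1+H)\,,
\end{equation}
and the concavity of $\ln(1+h)$ on $[0,2\bar n]$ completes the proof.

Heating either the body or its surroundings never lowers the rate. Indeed, with $Y=(1+NV)^{-1}$, Eq.~\eqref{eq:unit} gives
\begin{equation}\label{eq:mono}
\delta\ln|G|=\re\Tr(\delta N\,VY)=\tfrac12\Tr\big[\delta N\,Y^\dagger V^\dagger(1+2N)VY\big]\ge0\qquad\text{for }\delta N\ge0\,.
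\end{equation}

If $T_{\rm b}=T$, or if the body is lossless, $N$ can be replaced by the number $n$. With $q=e^{-k/k_T}$ we then have $1+nV=(1-q\,\cU)/(1-q)$, and
\begin{equation}\label{eq:eq}
\ln|G|=\frac12\Tr\ln\big[1+n(n+1)V^\dagger V\big]=\sum_{j=1}^\infty\frac{q^j}{j}\,\re\Tr\big(1-\cU^j\big)\,.
\end{equation}
The factor $n(n+1)$ of the momentum diffusion approach is thus the first term of a logarithm. It is adequate only while $n(n+1)\|V\|^2\ll1$.

\section{Decoherence rate}\label{sec:rate}

We begin with a body that responds in a single channel, so that $\tau$, $A$ and $R=r$ are numbers. Using $\tau+\tau^*=|\tau|^2+r$ in Eq.~\eqref{eq:block} gives
\begin{equation}\label{eq:single}
G=1+n(n+1)|\tau|^2\big(1-|A|^2\big)+r\big[n(1+m)(1-A)+m(1+n)(1-A^*)\big]\,.
\end{equation}
This solves the magnetic dipole model of Refs.~\cite{Zhang,Alam} at all separations.\footnote{Equation~\eqref{eq:single} also applies to each multipole of a sphere rotated by an angle $\theta$, with $A=e^{-i\mu\theta}$. For a dipole, at $n=0$ and to first order in $m$, it gives $\frac23(1-\cos\theta)$ times the photon emission rate, in agreement with Ref.~\cite{Schaefer}.} For $\Delta\mathbf x$ along the polar axis, the three dipole channels do not mix. Their angular weights are $\frac{3}{8\pi}\sin^2\vartheta$ and $\frac{3}{16\pi}(1+\cos^2\vartheta)$, where $\vartheta$ is the polar angle. Averaging $D$ with these weights gives, in terms of spherical Bessel functions,
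\begin{equation}\label{eq:Amu}
A_0=\frac{3j_1(u)}{u}\,,\qquad A_{\pm1}=\frac32\Big[j_0(u)-\frac{j_1(u)}{u}\Big]\,,\qquad u=k\Delta x\,.
\end{equation}
The rate is therefore
\begin{equation}\label{eq:gammaB}
\gamma_{\rm B}=\intw\sum_{\mu=-1}^{1}\ln\Big[1+4n(n+1)|b_1|^2\big(1-A_\mu^2\big)+(n+m+2nm)\,r_1^M(1-A_\mu)\Big]\,.
\end{equation}
This example also shows that both constants in Eq.~\eqref{eq:bounds} are sharp. Take $m=n$, no loss and $\Delta x\to\infty$. The upper bound is then approached as $b_1\to0$, and the lower bound is attained at $b_1=1$.

Next, consider an arbitrary body at large separation. The Riemann--Lebesgue lemma gives $A\to0$ at fixed $l_{\max}$, and the upper right block in Eq.~\eqref{eq:block} becomes the number $-(1+2n)$. The determinant is then $\det[(1+n\tau)(1+n\tau^\dagger)+m(1+2n)R]$. The limits may be exchanged because the convergence in $l_{\max}$ is uniform and $0\le\ln|G|\le4\bar n\|w\|_1$. Using $\tau+\tau^\dagger=\tau\tau^\dagger+R$, we obtain
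\begin{equation}\label{eq:sat}
\lim_{\Delta x\to\infty}\gamma=\intw\Tr\ln\Big[1+n(n+1)\,\tau\tau^\dagger+(n+m+2nm)\,R\Big]\,.
\end{equation}
For a sphere, the trace is a sum over the eigenvalues in Eq.~\eqref{eq:mie}, each taken $2l+1$ times. Scattering, absorption and emission appear under one logarithm, so their rates are not additive.

The effect is largest at a resonance. A mode with radiative width $\kappa_r$, absorptive width $\kappa_a$ and total width $\kappa=\kappa_r+\kappa_a$ has $\tau=\kappa_r/(\kappa/2-i\delta)$ at detuning $\delta$. For a narrow line we take $n$ and $m$ constant. Since $\int_{-\infty}^\infty\frac{d\delta}{2\pi}\ln\frac{\delta^2+\alpha^2}{\delta^2+\beta^2}=\alpha-\beta$ for $\alpha,\beta>0$, the mode contributes
\begin{equation}\label{eq:res}
\gamma_{\rm res}=\frac12\Big[\sqrt{(\kappa+2n\kappa_r)^2+4m(1+2n)\kappa_r\kappa_a}-\kappa\Big]\,.
\end{equation}
A similar square root is known from qubit dephasing by a thermal oscillator~\cite{Clerk}. For a hot body in a cold enclosure, $\gamma_{\rm res}$ grows as $\sqrt m$, whereas the emission rate $m\kappa_r\kappa_a/\kappa$ grows as $m$. Collision theory can thus overestimate the contribution of a mode by an arbitrarily large factor. Appendix~\ref{app:check} checks Eq.~\eqref{eq:res} by an independent calculation in which the baths are present at all times.

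At small separation we recover $\gamma\simeq\Lambda(\Delta x)^2$. Appendix~\ref{app:small} gives $\Lambda$ for an arbitrary body and shows that $\gamma\le\Lambda(\Delta x)^2$ at every separation when $T_{\rm b}=T$. For a sphere of any radius,
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{c}{3\pi^2}\int_0^\infty dk\,k^4\Big\{n(n+1)\,\sigma_{\rm pr}+(m-n)\big(n+\tfrac12\big)\sigma_{\rm abs}+(m-n)^2\frac{\pi}{2k^2}\,Q[r]\Big\}\,.
\end{equation}
Here, for any multipole coefficients $y_l^p$,
\begin{equation}
Q[y]=\re\sum_{l\ge1}\Big[\frac{l(l+2)}{l+1}\big(y_l^{E*}y_{l+1}^E+y_l^{M*}y_{l+1}^M\big)+\frac{2l+1}{l(l+1)}\,y_l^{E*}y_l^M\Big]\,,
\end{equation}
and the cross sections for absorption and radiation pressure are~\cite{Bohren}
\begin{equation}\label{eq:cross}
\sigma_{\rm abs}=\frac{\pi}{2k^2}\sum_{l,p}(2l+1)\,r_l^p\,,\qquad
\sigma_{\rm pr}=\frac{\pi}{k^2}\Big[\sum_{l,p}(2l+1)\re\tau_l^p-Q[\tau]\Big]\,.
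\end{equation}
The first term of Eq.~\eqref{eq:Lambda} is the one implied by the Einstein relation and the known theory of equilibrium blackbody friction~\cite{Golyk}. The other two arise out of equilibrium.

We now turn to the nanosphere of Ref.~\cite{Zhang}, with real, constant permittivity $\epsilon$ and volume susceptibility $\chi_v$. For $ka\to0$ the dipoles dominate~\cite{Bohren}:
\begin{equation}
a_1\simeq-\tfrac{2i}{3}(ka)^3f_E\,,\qquad b_1\simeq-\tfrac{2i}{3}(ka)^3f_M\,,\qquad f_E=\frac{\epsilon-1}{\epsilon+2}\,,\qquad f_M=\frac{\chi_v}{3+\chi_v}\,.
\end{equation}
To leading order in $k_Ta$, Eq.~\eqref{eq:eq} reduces to $n(n+1)\re\Tr(\tau^\dagger\tau-A\tau^\dagger A^\dagger\tau)$. The matrix $A$ has the diagonal elements~\eqref{eq:Amu} for both dipoles. For $\mu=\pm1$ it also couples the electric to the magnetic dipole. The angular weight for this element is $\pm\frac{3}{8\pi}\cos\vartheta$, so its modulus is $\frac32|j_1(u)|$. Hence, at any separation,
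\begin{equation}\label{eq:nano}
\gamma\simeq\frac{8a^6c}{9\pi}\int_0^\infty dk\,k^6\,n(n+1)\Big[\big(f_E^2+f_M^2\big)\big(3-A_0^2-2A_1^2\big)-9f_Ef_M\,j_1^2(k\Delta x)\Big]\,.
\end{equation}
For small $u$, both $3-A_0^2-2A_1^2$ and $9j_1^2$ behave as $u^2$. With $\int_0^\infty dk\,k^8n(n+1)=8!\,\zeta(8)k_T^9$, this gives
\begin{equation}\label{eq:nanosmall}
\gamma\simeq\frac{512\pi^7}{135}\,a^6c\,k_T^9\,\big(f_E^2+f_M^2-f_Ef_M\big)(\Delta x)^2\,.
\end{equation}
The $f_E^2$ term is the rate $\gamma_{\rm E}$ of Ref.~\cite{Sinha}. The $f_M^2$ term has the same coefficient, as electromagnetic duality requires. This coefficient is $128\pi^2$ times that of Ref.~\cite{Zhang} and $8\pi^2$ times that of Ref.~\cite{Alam}.\footnote{Both references use the polarizability $a^3f_M/\mu_0$, whose value in SI units is $4\pi a^3f_M/\mu_0$. The remaining factor of $8$ in Ref.~\cite{Zhang} is $\Gamma(9)/\Gamma(8)$, from the frequency integral.} The last term is the interference of the two dipoles, which is familiar from optical forces~\cite{Nieto}. It is missed when the electric and magnetic rates are computed separately.

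The relative magnetic contribution is therefore
\begin{equation}
\frac{\gamma-\gamma_{\rm E}}{\gamma_{\rm E}}=-\frac{f_M}{f_E}+\frac{f_M^2}{f_E^2}\,.
\end{equation}
For diamond, with $\epsilon=5.7$ and $\chi_v=-2.2\times10^{-5}$, it equals $1.2\times10^{-5}$. Reference~\cite{Zhang} estimated $10^{-17}$, although its conclusion that the effect is negligible for diamond stands.\footnote{There are also finite-size corrections of relative order $(k_Ta)^2$, which are present even at $\chi_v=0$. They are contained in Eq.~\eqref{eq:Lambda}, as is absorption.} An ideal superconductor has $f_E=1$ and $f_M=-1/2$, and the ratio is $3/4$ rather than the estimated $10^{-7}$. In that case the magnetic response must be included.

Finally, consider a large ideal superconductor, or any perfectly conducting sphere. Here all multipoles up to $l\simeq ka$ and all orders in $n$ contribute. We prove in Appendix~\ref{app:large} that, at fixed $k$, $\Delta x$ and $j$,
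\begin{equation}\label{eq:moments}
\lim_{a\to\infty}\frac{\re\Tr(1-\cU^j)}{(ka)^2}=2\big[1-\sinc^2(jk\Delta x)\big]\,,\qquad \sinc u=\frac{\sin u}{u}\,,
\end{equation}
and that the limit may be taken inside the sum~\eqref{eq:eq} and the integral~\eqref{eq:rate}. A bunch of $j$ photons thus acts like one photon of wavenumber $jk$. Rescaling $k\to k/j$ in each term leaves $\sum_jj^{-4}=\zeta(4)$ as an overall factor:
\begin{equation}\label{eq:lorentz}
\lim_{a\to\infty}\frac{\gamma}{a^2}=\frac{c\,\zeta(4)}{\pi}\int_0^\infty dk\,k^2e^{-k/k_T}\big[1-\sinc^2(k\Delta x)\big]
=\frac{\pi^3}{45}\,c\,k_T^3\,\frac{(2k_T\Delta x)^2}{1+(2k_T\Delta x)^2}\,.
\end{equation}
The same limit of collision theory, obtained from Eq.~\eqref{eq:moments} with $j=1$ and the weight $n=\sum_iq^i$, is
\begin{equation}
\lim_{a\to\infty}\frac{\gamma_{\rm coll}}{a^2}=\frac{2}{\pi}\,c\,k_T^3\sum_{i=1}^\infty\frac{1}{i^3}\,\frac{(2k_T\Delta x)^2}{i^2+(2k_T\Delta x)^2}\,.
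\end{equation}
The ratio $\gamma/\gamma_{\rm coll}$ is $\zeta(4)/\zeta(5)\simeq1.04$ at small separation, and it is $\zeta(4)/\zeta(3)\simeq0.90$ on the plateau $k_T^{-1}\ll\Delta x\ll a$. Replacing $n$ by $n(n+1)$ in collision theory repairs the first limit, but overestimates the plateau by the factor $\zeta(2)/\zeta(4)\simeq1.52$. The exact plateau is $\pi a^2c\,p_{\rm rad}/k_BT$, where $p_{\rm rad}$ is the blackbody pressure. Collision theory has the photon number density in place of $p_{\rm rad}/k_BT$.

In summary, a single determinant gives the thermal decoherence rate of any linear passive body at any fixed separation, and the momentum diffusion and collisional rates are two of its limits. For nonresonant nanodiamonds it confirms that the dielectric properties dominate. The rates in use need to be revised for superconductors, for resonances with high thermal occupation, and for reflecting bodies larger than the thermal wavelength.

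\appendix

\section{Detailed derivation of the long-time limit}\label{app:time}

Let $f(\omega)$ be a trace-class operator on the channels, with $\int d\omega\,\|f\|_1<\infty$. Then $\Theta|f|^{1/2}$ and $\Theta|f^\dagger|^{1/2}$ are Hilbert--Schmidt. By the polar decomposition, $\Theta f\Theta$ is trace class, and
\begin{equation}\label{eq:trace}
\Tr\Theta f\Theta=t\intw\Tr f(\omega)\,.
\end{equation}
This applies to $X$, since $\|X\|_1\le4\bar n\|w\|_1$. The determinant in Eq.~\eqref{eq:C} therefore exists. That equation follows from the finite-dimensional Gaussian integral by dominated convergence, because the overlap has modulus at most one and determinants are continuous in the trace norm~\cite{Simon}.

For $0\le\lambda\le1$, put $M=1+\lambda X$, and let $M_\Theta=\Theta M\Theta$ act on the range of $\Theta$. Both have Hermitian part at least $1$, so both are invertible, with inverses of norm at most $1$. Differentiating the determinants with respect to $\lambda$, and using Eq.~\eqref{eq:trace} for $f=1-M^{-1}$, we get
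\begin{align}
\ln\det(1+\Theta X\Theta)&=\int_0^1\frac{d\lambda}{\lambda}\,\Tr\big(\Theta-M_\Theta^{-1}\big)\,,\\
t\intw\ln G&=\int_0^1\frac{d\lambda}{\lambda}\,\Tr\big(\Theta-\Theta M^{-1}\Theta\big)\,.
\end{align}
With $\Theta'=1-\Theta$, block inversion gives
\begin{equation}
\Theta M^{-1}\Theta-M_\Theta^{-1}=\lambda^2\,M_\Theta^{-1}\,(\Theta X\Theta')\,M^{-1}\,(\Theta'X\Theta)\,M_\Theta^{-1}\,.
\end{equation}
The trace norm of this operator is at most $\lambda^2\|\Theta X\Theta'\|_2\|\Theta'X\Theta\|_2$. The set of $s\in[0,t]$ with $s-u\notin[0,t]$ has length $\min(|u|,t)$, so
\begin{equation}
\|\Theta X\Theta'\|_2^2=\|\Theta'X\Theta\|_2^2=\int du\,\min(|u|,t)\,\|\hat X(u)\|_2^2\,.
\end{equation}
Integrating over $\lambda$ and taking the real part proves Eq.~\eqref{eq:error}. Since $\|X\|_2$ is bounded and integrable, Plancherel's theorem gives $\int du\,\|\hat X\|_2^2<\infty$. The bound is then $o(t)$ by dominated convergence.

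\section{Detailed derivation of the multipole determinant}\label{app:block}

Replace $w$ by $(-P\tau P,\,PL)$ in the last form of Eq.~\eqref{eq:V}, and $W$ by $W_0+w$. As $l_{\max}\to\infty$, the truncated $w$ converges in trace norm. So does $V$, uniformly in $D$, and hence so does $G$. In the rest of this appendix, $\tau$, $w$, $W$, $S=1-\tau$ and $R=LL^\dagger$ denote the truncated operators. We do not use unitarity.

Since $w=Pw$ and $N\cD W_0^\dagger E=nW_0^\dagger(D-1)$, we can factorise $NV=Y_1Y_2$ with
\begin{equation}
Y_1=\Big(N\cD w^\dagger P\,,\;\; nW_0^\dagger(D-1)P\Big)\,,\qquad Y_2=\begin{pmatrix}PEW\\ w\end{pmatrix}.
\end{equation}
Both factors have finite rank, so $G=\det(1+Y_2Y_1)$. Let $Z=n\tau A\tau^\dagger+mR$. We have
\begin{equation}
wN\cD w^\dagger=Z\,,\qquad WN\cD w^\dagger=Z-nD\tau^\dagger\,,\qquad wW_0^\dagger=-\tau\,,\qquad WW_0^\dagger=1-\tau\,.
\end{equation}
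Together with $ED=D-1$ and $E(D-1)=-(2-D-D^\dagger)$, these give
\begin{equation}
1+Y_2Y_1=\begin{pmatrix}
1+n(1-A)\tau^\dagger+(1-A^\dagger)Z & \;-n(2-A-A^\dagger)+n(1-A^\dagger)\tau(1-A)\\[3pt]
Z & 1+n\tau(1-A)
\end{pmatrix}.
\end{equation}
Subtracting $(1-A^\dagger)$ times the second block row from the first leaves the determinant unchanged, and yields Eq.~\eqref{eq:block}.

\section{Independent check for a resonance}\label{app:check}

Consider a mode $\hat d$ with Markovian damping. At large separation it couples to orthogonal photon channels in the two branches, and to the same loss channel. The block $\varrho$ of the density matrix that is off-diagonal in position therefore has jump terms only for the loss channel:
\begin{equation}
\dot\varrho=\kappa_a(m+1)\,\mathcal L[\hat d]\varrho+\kappa_am\,\mathcal L[\hat d^\dagger]\varrho-\frac{\kappa_r}{2}\big\{(2n+1)\hat d^\dagger\hat d+n,\,\varrho\big\}\,,
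\end{equation}
where $\mathcal L[o]\varrho=o\varrho o^\dagger-\frac12\{o^\dagger o,\varrho\}$. This equation preserves the form $\varrho=C(t)\varrho_y$, where $\varrho_y$ is a thermal state with occupation $y(t)$, and
\begin{equation}
\dot y=\kappa_a(m-y)-\kappa_r(2n+1)\,y(y+1)\,,\qquad \dot C/C=-\kappa_r\big[(2n+1)y+n\big]\,.
\end{equation}
The occupation tends to the nonnegative root of $\dot y=0$. At that root, $-\dot C/C$ equals Eq.~\eqref{eq:res}.

\section{Detailed derivation of the small-separation limit}\label{app:small}

Write $D=e^{-iK}$ with $K=k\hat{\mathbf k}\cdot\Delta\mathbf x$, and let $J=W_0^\dagger KW_0-W^\dagger KW$. By Eq.~\eqref{eq:V}, $V=iJ+O(\Delta x^2)$ in trace norm. Expanding the determinant and using $\re\Tr NV=\frac12\Tr NV^\dagger V$ gives
\begin{equation}\label{eq:second}
\ln|G|=\tfrac12\Tr\big[NJ(1+N)J\big]+O(\Delta x^3)\,.
\end{equation}
To control the frequency integral, scale the separation by $\lambda\in[0,1]$. Then $d\cU/d\lambda=-i\cD_\lambda J\cS^\dagger\cD_\lambda^\dagger\cS$, so $\|V\|_2\le\|J\|_2$. Equations~\eqref{eq:mono} and~\eqref{eq:eq} now imply $\ln|G|\le\frac12\bar n(\bar n+1)\Tr J^2$ at every separation. This justifies integrating Eq.~\eqref{eq:second}, and it proves $\gamma\le\Lambda(\Delta x)^2$ when $m=n$.

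The photon, mixed and loss blocks of $J$ are $K-S^\dagger KS$, $-S^\dagger KL$ and $-L^\dagger KL$. The three contributions to the trace in Eq.~\eqref{eq:second} are therefore
\begin{equation}
n(n+1)\Tr(K-S^\dagger KS)^2+(n+m+2nm)\Tr\big[KRK(1-R)\big]+m(m+1)\Tr(KR)^2\,.
\end{equation}
At $m=n$ their sum is $n(n+1)\Tr J^2$. Separating this part, we obtain for an arbitrary body
\begin{equation}\label{eq:Lgen}
\Lambda(\Delta x)^2=\int_0^\infty\frac{d\omega}{4\pi}\Big\{n(n+1)\Tr J^2+(m-n)(1+2n)\Tr K^2R+(m-n)^2\Tr(KR)^2\Big\}\,.
\end{equation}

For a sphere, take $K=k\Delta x\cos\vartheta$. With the usual phases of the vector spherical harmonics, the nonzero matrix elements of $\cos\vartheta$ are
\begin{equation}\label{eq:cos}
\langle l+1,\mu,p|\cos\vartheta|l,\mu,p\rangle=\frac{1}{l+1}\sqrt{\frac{l(l+2)\big[(l+1)^2-\mu^2\big]}{(2l+1)(2l+3)}}\,,\qquad
\big|\langle l,\mu,E|\cos\vartheta|l,\mu,M\rangle\big|=\frac{|\mu|}{l(l+1)}\,,
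\end{equation}
and their Hermitian conjugates. Squared and summed over $\mu$, they give $l(l+2)/[3(l+1)]$ and $(2l+1)/[3l(l+1)]$, which are one third of the weights in $Q$. The total weight attached to a given $(l,p)$ is $(2l+1)/3$. With $s_\alpha=1-\tau_\alpha$ and $r_\alpha=1-|s_\alpha|^2$, the blocks of $J$ combine into $\Tr J^2=2\sum_{\alpha\beta}|K_{\alpha\beta}|^2(1-\re s_\alpha^*s_\beta)$. Using Eq.~\eqref{eq:cross}, we find
\begin{equation}
\Tr J^2=\frac{4k^4\sigma_{\rm pr}}{3\pi}(\Delta x)^2\,,\qquad
\Tr K^2R=\frac{2k^4\sigma_{\rm abs}}{3\pi}(\Delta x)^2\,,\qquad
\Tr(KR)^2=\frac{2k^2}{3}Q[r]\,(\Delta x)^2\,.
\end{equation}
Substitution in Eq.~\eqref{eq:Lgen} gives Eq.~\eqref{eq:Lambda}.

\section{Detailed derivation for a large conducting sphere}\label{app:large}

For a perfect conductor, the eigenvalues of $S$ are $s_l^M=-\xi_l^*/\xi_l$ and $s_l^E=-\xi_l'^*/\xi_l'$. Here $\xi_l(x)=xh_l^{(1)}(x)$ is evaluated at $x=ka$~\cite{Bohren}. We use three consequences of the standard large-order asymptotics of Bessel functions~\cite{DLMF}, for $x\to\infty$.
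\begin{itemize}
\item[(i)] If $l/x\to\rho\in(0,1)$, then $s_l^{E}=e^{-2i\Phi}+o(1)$ and $s_l^{M}=-e^{-2i\Phi}+o(1)$, where $\nu=l+\frac12$ and $\Phi=\sqrt{x^2-\nu^2}-\nu\arccos(\nu/x)-\pi/4$. Since $\partial\Phi/\partial\nu=-\arccos(\nu/x)$, we have $s_{l+1}^p/s_l^p\to e^{2i\alpha}$ with $\alpha=\arccos\rho$.
\item[(ii)] If $l/x\to\rho>1$, then $s_l^p\to1$. In this case we set $\alpha=0$.
\item[(iii)] The tail $\sum_{l>2x,\,p}(2l+1)|\tau_l^p|^2$ tends to zero.
\end{itemize}
By (iii), $|\tau_l^p|\le2$ and the Rayleigh law at small $x$, there is a constant $c_0$ with $\|\tau\|_2^2\le c_0x^2$ for all $x>0$.

Let $O=\cos\vartheta$ and $u=k\Delta x$, so that $\cU=e^{-iuO}e^{iuS^\dagger OS}$. Take a sequence of channels with $l/x\to\rho\notin\{0,1\}$ and $\mu/l\to\cos\beta\in(-1,1)$. In the sector of fixed $\mu$, shift the multipole index so that $l$ is the origin. By Eq.~\eqref{eq:cos}, the elements of $O$ between neighbouring orders tend to $\frac12\sin\beta$, and those between $E$ and $M$ tend to zero. The operators $O$ and $S^\dagger OS$ are banded and have norm at most one, so convergence of their elements implies strong convergence. Their limits are translation invariant on the integers, with Fourier symbols $\sin\beta\cos\varphi$ and $\sin\beta\cos(\varphi-2\alpha)$. In particular, the limits commute. Exponentials and products of uniformly bounded, strongly convergent operators converge strongly, and so
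\begin{equation}
\langle l,\mu,p|\cU^j|l,\mu,p\rangle\to\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-iju\sin\beta\,[\cos\varphi-\cos(\varphi-2\alpha)]}=J_0(2ju\sin\alpha\sin\beta)\,.
\end{equation}
The density of channels is $2x^2\rho\,d\rho\,d\cos\beta$. By bounded convergence, the channels with $l\le3x$ contribute to $x^{-2}\re\Tr(1-\cU^j)$ the limit
\begin{align}
2\int_0^1\rho\,d\rho\int_{-1}^1d\cos\beta\,\Big[1-J_0\big(2ju\sqrt{1-\rho^2}\sin\beta\big)\Big]
&=4\int_0^1\rho\,d\rho\,\Big[1-\sinc\big(2ju\sqrt{1-\rho^2}\big)\Big]\nonumber\\
&=2\big[1-\sinc^2(ju)\big]\,.
\end{align}

It remains to bound the other channels. Let $\Pi$ and $\Pi'$ project onto $l>3x$ and $l>2x$, respectively. Unitarity and $1-\cU^j=\sum_{i=0}^{j-1}\cU^iV$ give
\begin{equation}\label{eq:tail}
\re\Tr\Pi(1-\cU^j)=\tfrac12\|(1-\cU^j)\Pi\|_2^2\le\tfrac12j^2\|V\Pi\|_2^2\,.
\end{equation}
From $V=DS^\dagger D^\dagger\tau+D\tau^\dagger D^\dagger$, we have
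\begin{equation}
\|V\Pi\|_2\le2\|\tau\Pi'\|_2+\|\tau\|_2\,\|(1-\Pi')D^\dagger\Pi\|\,.
\end{equation}
The first term tends to zero by (iii). Since $O$ changes $l$ by at most one, the last norm is at most $\sum_{i\ge x}u^i/i!$, and the second term also tends to zero. This proves Eq.~\eqref{eq:moments}.

Lastly, Eq.~\eqref{eq:tail} with $\Pi$ replaced by $1$, together with $\|V\|_2\le2\|\tau\|_2$, gives $0\le\re\Tr(1-\cU^j)\le2c_0j^2(ka)^2$. After division by $a^2$, the series in Eq.~\eqref{eq:eq} is therefore dominated by $2c_0k^2\sum_jjq^j=2c_0k^2n(n+1)$, which is integrable. The limit $a\to\infty$ may thus be taken inside the sum and the integral, which proves Eq.~\eqref{eq:lorentz}.

\begin{thebibliography}{99}

\bibitem{SimonGeim} M.~D. Simon and A.~K. Geim, J. Appl. Phys. \textbf{87}, 6200 (2000).

\bibitem{Hsu} J.-F. Hsu, P. Ji, C.~W. Lewandowski, and B. D'Urso, Sci. Rep. \textbf{6}, 30125 (2016).

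\bibitem{Hofer} J. Hofer \emph{et al.}, Phys. Rev. Lett. \textbf{131}, 043603 (2023).

\bibitem{Pedernales} J.~S. Pedernales, G.~W. Morley, and M.~B. Plenio, Phys. Rev. Lett. \textbf{125}, 023602 (2020).

\bibitem{Pino} H. Pino, J. Prat-Camps, K. Sinha, B.~P. Venkatesh, and O. Romero-Isart, Quantum Sci. Technol. \textbf{3}, 025001 (2018).

\bibitem{Bose} S. Bose \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 240401 (2017).

\bibitem{Marletto} C. Marletto and V. Vedral, Phys. Rev. Lett. \textbf{119}, 240402 (2017).

\bibitem{Sinha} K. Sinha and P.~W. Milonni, ``Dipoles in blackbody radiation: momentum fluctuations, decoherence, and drag force,'' J. Phys. B \textbf{55}, 204002 (2022).

\bibitem{Zhang} R. Zhang, M. Schut, and A. Mazumdar, ``Magnetic field fluctuations induced decoherence of a diamagnetic nanosphere,'' arXiv preprint (January 2025).

\bibitem{Alam} A.~S. Alam and A. Mazumdar, ``Momentum diffusion, decoherence and drag force on a magnetic nanoparticle,'' arXiv:2602.21518 (2026).

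\bibitem{Dalvit} P.~A. Maia Neto and D.~A.~R. Dalvit, ``Decoherence effects of motion-induced radiation,'' arXiv:quant-ph/0103083 (2001).

\bibitem{JoosZeh} E. Joos and H.~D. Zeh, Z. Phys. B \textbf{59}, 223 (1985).

\bibitem{Gallis} M.~R. Gallis and G.~N. Fleming, Phys. Rev. A \textbf{42}, 38 (1990).

\bibitem{HornbergerSipe} K. Hornberger and J.~E. Sipe, Phys. Rev. A \textbf{68}, 012105 (2003).

\bibitem{RomeroIsart} O. Romero-Isart, Phys. Rev. A \textbf{84}, 052121 (2011).

\bibitem{Schaefer} J. Sch\"afer, B.~A. Stickler, and K. Hornberger, ``Decoherence of dielectric particles by thermal emission,'' arXiv:2407.01215 (2024).

\bibitem{Naeij} H.~R. Naeij and M. Moeini, ``Blackbody photons resolve the orientation of a cubic quantum rotor,'' arXiv:2612.25076 (2026).

\bibitem{Levitov} L.~S. Levitov and G.~B. Lesovik, JETP Lett. \textbf{58}, 230 (1993).

\bibitem{Klich} I. Klich, ``Full counting statistics: an elementary derivation of Levitov's formula,'' arXiv:cond-mat/0209642 (2002).

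\bibitem{Beenakker} C.~W.~J. Beenakker, Phys. Rev. Lett. \textbf{81}, 1829 (1998).

\bibitem{Yamada} K. Yamada, A. Sakurai, and S. Miyazima, Prog. Theor. Phys. \textbf{73}, 1342 (1985).

\bibitem{Kac} M. Kac, Duke Math. J. \textbf{21}, 501 (1954).

\bibitem{Laptev} A. Laptev and Yu. Safarov, J. Funct. Anal. \textbf{138}, 544 (1996).

\bibitem{Ciattoni} A. Ciattoni, ``Quantum optical scattering by macroscopic lossy objects: a general approach,'' arXiv:2411.18543 (2024).

\bibitem{Bohren} C.~F. Bohren and D.~R. Huffman, \emph{Absorption and Scattering of Light by Small Particles} (Wiley, New York, 1983).

\bibitem{Clerk} A.~A. Clerk and D.~W. Utami, Phys. Rev. A \textbf{75}, 042302 (2007).

\bibitem{Golyk} V.~A. Golyk, M. Kr\"uger, and M. Kardar, ``Linear response relations in fluctuational electrodynamics,'' arXiv:1307.3160 (2013).

\bibitem{Nieto} M. Nieto-Vesperinas, J.~J. S\'aenz, R. G\'omez-Medina, and L. Chantada, Opt. Express \textbf{18}, 11428 (2010).

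\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs.~10.19 and 10.20.

\end{thebibliography}

\end{document}
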